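\documentclass[twoside,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Surfaces with $p_g=1$ and $q=0$ from elliptic ruled surfaces]{Surfaces of general type with $p_g=1$ and $q=0$ from elliptic ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of H.~Park, J.~Park, and D.~Shin on the existence of minimal surfaces of general type with $p_g=1$ and $q=0$. A single construction, which starts from two curves on an elliptic ruled surface, produces simply connected examples for every $1 \le K^2 \le 8$ and an example with $K^2=2$ and $\pi_1=\ZZ/2\ZZ$.
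\end{abstract}

\maketitle

\section{Introduction}

The geography problem asks which values of $p_g$, $q$, and $K^2$ are taken by minimal complex surfaces of general type, and in particular by simply connected ones. The case $p_g=1$, $q=0$ was first studied in connection with the failure of Torelli theorems. Kynev~\cite{Kynev} and Catanese~\cite{Catanese} treated $K^2=1$, Catanese and Debarre~\cite{CD} treated $K^2=2$, and Todorov~\cite{Todorov} obtained surfaces with $2 \le K^2 \le 8$ as double covers of K3 surfaces.

Simply connected examples with $K^2=1,\dotsc,6,8$ were given by H.~Park, J.~Park, and D.~Shin~\cite{PPS}, using the $\mathbb{Q}$-Gorenstein smoothing method of Y.~Lee and J.~Park~\cite{LP}. For each value of $K^2$ they find, on a blown-up K3 surface, chains of rational curves which contract to singularities of class~$T$. Their example with $K^2=8$ depends in addition on a surface with $p_g=0$ and $K^2=4$ constructed separately by H.~Park. Reyes and Urz\'ua~\cite{RU} later shortened the computation of the obstruction space and reached all $1 \le K^2 \le 9$ from one K3 surface. Their proof still needs a separate configuration, with its own verifications, for each value of $K^2$.

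In this paper we give a uniform proof of the following statement. It is the main theorem of~\cite{PPS} together with the case $K^2=7$, which is due to~\cite{RU}.

\begin{maintheorem}
For every integer $1 \le k \le 8$ there is a simply connected minimal complex surface of general type with $p_g=1$, $q=0$, and $K^2=k$. There is also a minimal complex surface of general type with $p_g=1$, $q=0$, $K^2=2$, and $\pi_1=H_1=\ZZ/2\ZZ$.
\end{maintheorem}

For the simply connected examples we take two curves on an elliptic ruled surface: a bisection with one node and a smooth unramified $m$-section. Blowing up the nodes of their union gives two disjoint elliptic curves of self-intersection $-m$. If $m \le 9$, we can attach a rational surface along each of them, identifying the curve with a plane cubic. The resulting normal crossing surface has a smoothing with $K^2=m-1$. The obstruction space vanishes by a degree count and Liouville's theorem, and minimality follows by counting bicanonical sections. The smoothing is simply connected essentially because the two curves together carry the fundamental group of the base. No chains of rational curves have to be found, and all that we need from deformation theory is the general smoothing criterion of Kawamata and Namikawa~\cite{KN}.

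The operations used here are not new. Attaching a rational surface along an anticanonical curve is the normal crossing form of Pinkham's smoothing of a simple elliptic singularity of degree at most~$9$~\cite{Pinkham}. Friedman and Griffiths~\cite{FG1,FG2} study such degenerations of surfaces with $p_g=2$ and $K^2=1$, including normal crossing models with an elliptic ruled component. Degenerations with elliptic singularities for $p_g=K^2=1$ are studied in~\cite{FPR,DR}. Topologically the smoothing is a sum along two tori, the operation by which Gompf~\cite{Gompf} constructed simply connected symplectic $4$-manifolds with $b_2^+=3$. Our contribution is the choice of the two curves, for which the sum can be carried out holomorphically in the whole range of the theorem.

We describe the construction and compute the invariants in Section~\ref{section:construction}, and we prove in Section~\ref{section:smoothing} that the smoothing exists. The fundamental groups are computed in Section~\ref{section:examples} for $K^2 \le 7$ and in Section~\ref{section:K^2=8} for $K^2=8$.

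\section{Surfaces with $p_g=1$ and $q=0$}
\label{section:construction}

Fix an elliptic curve $E=\CC/\Lambda$, where $\Lambda=\ZZ+\tau\ZZ$, and an integer $m \ge 2$. Define a character $\rho : \Lambda \to \CC^*$ by $\rho(1)=e^{2\pi i/m}$ and $\rho(\tau)=1$. Our starting point is the ruled surface
\begin{equation*}
Y=(\CC \times \CP^1)/\Lambda \longrightarrow E, \qquad \lambda \cdot (z,w)=(z+\lambda,\rho(\lambda)w).
\end{equation*}
Let $F$ be a fiber, and let $S$ and $S'$ be the sections $w=0$ and $w=\infty$. The function $h=w^m$ is a morphism $Y \to \CP^1$. Its fibers are $mS$, $mS'$, and the smooth elliptic curves
\begin{equation*}
B_u=\{w^m=u\} \cong \CC/\Lambda_2 \quad (u \in \CC^*), \qquad \Lambda_2=\ker\rho=m\ZZ+\tau\ZZ.
\end{equation*}
The form $dz \wedge dw/w$ shows that $K_Y=-S-S'$. Writing $\equiv$ for numerical equivalence, we have
\begin{equation*}
S^2=F^2=0, \qquad S \cdot F=1, \qquad K_Y \equiv -2S, \qquad B_u \equiv mS.
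\end{equation*}

The construction depends on $m$, an integer $b$, and a sublattice $\Lambda_1 \subset \Lambda$ of index two. We treat the following two cases together:
\begin{enumerate}[(I)]
\item $b=1$, \ $2 \le m \le 9$, \ $\Lambda_1=\ZZ+2\tau\ZZ$;
\item $b=2$, \ $m=2$, \ $\Lambda_1=\Lambda_2=2\ZZ+\tau\ZZ$.
\end{enumerate}
Case~(II) is needed only for the example with $\pi_1=\ZZ/2\ZZ$. Set $n=bm$, so that $n \le 9$.

\begin{lemma}\label{lemma:bisection}
There is an irreducible curve $A \equiv 2S+bF$ on $Y$ which has exactly $b$ singular points, all of them nodes, and whose normalization is the double cover $E_1=\CC/\Lambda_1$ of $E$.
\end{lemma}

\begin{proof}
We choose a meromorphic function $f$ on $\CC$ such that
\begin{equation*}
f(z+\lambda)=\rho(\lambda)f(z) \qquad (\lambda \in \Lambda_1)
\end{equation*}
and such that $f$ has just one pole modulo $\Lambda_1$, of order $b$. In case~(I) the unitary character $\rho|_{\Lambda_1}$ is nontrivial, so it defines a nontrivial line bundle of degree zero on $E_1$. Such a bundle is $\OO_{E_1}(r-r')$ for two distinct points $r$ and $r'$, and we let $f$ be a section with divisor $r-r'$. In case~(II) the character $\rho|_{\Lambda_1}$ is trivial. We take $f=\wp+a$, where $\wp$ is the Weierstrass function of $\Lambda_1$ and $a \in \CC$ is general.

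Let $A$ be the image of the map $\nu : E_1 \to Y$, $z \mapsto (z,f(z))$. This map is an immersion, because it lifts the unramified double cover $E_1 \to E$. It does not factor through $E$, because $\nu^{-1}(S')$ is a single point. Hence $\nu$ is the normalization of $A$. We have $A \cdot F=2$ and $A \cdot S'=b$, so $A \equiv 2S+bF$, and $p_a(A)=1+b$ by adjunction. Therefore each singular point of $A$ consists of two smooth branches, and the orders of contact at these points add up to $b$. This proves the lemma in case~(I).

In case~(II) we have $\nu(z)=\nu(z+1)$ whenever $\wp(z)+\wp(z+1)=-2a$. The left side is a function of degree two on $E$. For general $a$ we thus get two distinct singular points, and both must be nodes.
\end{proof}

Fix a general $c \in \CC^*$ and put $B=B_c$. Since $h$ is not constant on $A$, the curve $B$ meets $A$ transversally at $A \cdot B=n$ smooth points. Let $\sigma : Z \to Y$ be the blow-up at the $n+b$ nodes of $A+B$. The proper transforms $C_1$ of $A$ and $C_2$ of $B$ are disjoint smooth elliptic curves, and $C_i=\CC/\Lambda_i$ as a curve over $E$. We have
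\begin{equation*}
C_1^2=4b-4b-n=-n, \qquad C_2^2=-n, \qquad K_Z^2=-n-b.
\end{equation*}
Set $C=C_1+C_2$ and $L=K_Z+C$.

\begin{lemma}\label{lemma:L}
We have $L^2=b(m-1)$ and $h^0(Z,2L) \le L^2+2$.
\end{lemma}

\begin{proof}
By adjunction $\OO_C(L) \cong \OO_C$. Hence $L^2=K_Z^2-C^2=n-b=b(m-1)$, and restriction to $C$ gives $h^0(2L) \le h^0(2L-C)+2$. Since $\sigma$ blows up only nodes of $A+B$, we have
\begin{equation*}
2L-C=2K_Z+C=\sigma^*(2K_Y+A+B).
\end{equation*}
The divisor $2K_Y+A+B \equiv (m-2)S+bF$ is linearly equivalent to the sum of $(m-2)S$ and the pullback of a divisor of degree $b$ on $E$. The direct image of $\OO_Y((m-2)S)$ on $E$ is a direct sum of $m-1$ line bundles of degree zero, locally generated by $1,w^{-1},\dotsc,w^{-(m-2)}$. Therefore $h^0(2L-C)=b(m-1)$.
\end{proof}

\subsection*{Main construction}

For $i=1,2$, choose a reduced effective divisor $R_i$ of degree $9-n$ on $C_i$. The line bundle $N_{C_i/Z}^{-1}(R_i)$ has degree $9$, so it is the cube of a line bundle of degree $3$. The latter embeds $C_i$ in $\CP^2$ as a cubic with normal bundle $N_{C_i/Z}^{-1}(R_i)$. Let $P_i$ be the blow-up of $\CP^2$ at the points of $R_i$, and identify $C_i$ with the proper transform of the cubic. Then
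\begin{equation}\label{equation:tails}
K_{P_i}+C_i \sim 0, \qquad N_{C_i/P_i} \cong N_{C_i/Z}^{-1}.
\end{equation}
Gluing along $C_1$ and $C_2$, we obtain a compact normal crossing surface
\begin{equation*}
X=P_1 \cup_{C_1} Z \cup_{C_2} P_2.
\end{equation*}
Its dualizing sheaf $\omega_X$ restricts to $\OO_Z(L)$ on $Z$ and is trivial on $P_1$ and $P_2$.

By Theorem~\ref{theorem:smoothing} below, $X$ is the central fiber of a proper flat family over a disk with smooth total space. Let $X_t$ be the fiber over a small $t \neq 0$. We shall see in Sections~\ref{section:examples} and~\ref{section:K^2=8} that the hypothesis of the next proposition always holds.

\begin{proposition}\label{proposition:invariants}
If $\pi_1(X_t)$ is finite, then $X_t$ is a minimal surface of general type with $p_g=1$, $q=0$, and $K^2=b(m-1)$.
\end{proposition}

\begin{proof}
By flatness, $K_{X_t}^2=L^2=b(m-1)>0$ and
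\begin{equation*}
\chi(\OO_{X_t})=\chi(\OO_Z)+\chi(\OO_{P_1})+\chi(\OO_{P_2})-\chi(\OO_C)=0+1+1-0=2.
\end{equation*}
A compact complex surface with $K^2>0$ is projective \cite[IV.6]{BHPV}. As $\pi_1(X_t)$ is finite, we get $q=0$ and $p_g=1$. Since $p_g$ and $K^2$ are positive, $X_t$ is of general type.

Let $X'$ be the minimal model of $X_t$. A section of $\omega_X^{\otimes 2}$ is constant on each $P_i$, so it is determined by its restriction to $Z$. By Riemann--Roch on $X'$, semicontinuity, and Lemma~\ref{lemma:L},
\begin{equation*}
K_{X'}^2+2 \le h^0(2K_{X'})=h^0(2K_{X_t}) \le h^0(\omega_X^{\otimes 2}) \le h^0(Z,2L) \le K_{X_t}^2+2.
\end{equation*}
Contracting a $(-1)$-curve increases $K^2$, so $X_t=X'$.
\end{proof}

\section{The existence of smoothings}
\label{section:smoothing}

We now show that the family used above exists.

\begin{theorem}\label{theorem:smoothing}
There are a complex manifold $\mathcal{X}$ and a proper flat map $\mathcal{X} \to \Delta$ to a disk whose central fiber is the surface $X$ of Section~\ref{section:construction} and whose other fibers are smooth.
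\end{theorem}

We first recall the general criterion, in the case without triple points.

\begin{definition}[Friedman~\cite{Friedman}]
Let $V$ be a compact normal crossing surface with smooth projective components and no triple points. It is \emph{d-semistable} if, for each double curve, its normal bundles in the two components containing it are dual to each other.
\end{definition}

A d-semistable surface $V$ carries a logarithmic structure, and with it a locally free logarithmic tangent sheaf $T_V(\log)$ of rank two \cite[\S1]{KN}. Where $V$ is given by $xy=0$ in coordinates $(x,y,v)$, this sheaf is generated by $x\partial_x-y\partial_y$ and $\partial_v$. Its restriction to a component $V_j$ is $T_{V_j}(-\log D_j)$, where $D_j$ is the union of the double curves on $V_j$.

\begin{proposition}[{Kawamata and Namikawa~\cite[\S2]{KN}; see also \cite{Kato}}]\label{proposition:KN}
Let $V$ be a d-semistable surface with $H^2(V,T_V(\log))=0$. Then $V$ is the central fiber of a proper flat family over a disk with smooth total space and smooth general fiber.
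\end{proposition}

The group $H^2(V,T_V(\log))$ contains the obstructions to constructing, order by order in $t$, a deformation with local equation $xy=t$ along the double curves. The theorems of Grauert~\cite{Grauert} and Artin~\cite{Artin} then give a convergent deformation which agrees with the formal one modulo $t^2$, and its total space is therefore smooth.

The surface $X$ is d-semistable by \eqref{equation:tails}. We check the vanishing one component at a time.

\begin{lemma}\label{lemma:Z}
$H^2(Z,T_Z(-\log C))=0$.
\end{lemma}

\begin{proof}
By Serre duality we must show that every section $s$ of $\Omega_Z(\log C) \otimes K_Z$ is zero. Away from the exceptional curves, $s$ is a section of the locally free sheaf $\Omega_Y(\log(A+B)) \otimes K_Y$ on the complement of a finite subset of $Y$. It therefore extends to $Y$. Consider the residue sequence
\begin{equation*}
0 \to \Omega_Y(\log B) \otimes K_Y \to \Omega_Y(\log(A+B)) \otimes K_Y \to \nu_*\nu^*K_Y \to 0.
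\end{equation*}
Since $\deg\nu^*K_Y=K_Y \cdot A=-2b<0$, the section $s$ lies in $H^0(\Omega_Y(\log B) \otimes K_Y)$.

Pull $s$ back to $\CC \times \CP^1$. There the bundle $\Omega_Y(\log B) \otimes K_Y$ splits into a $dz$-part and a $dw$-part, which have degrees $-2$ and $m-4$ on each line $\{z\} \times \CP^1$. Hence
\begin{equation*}
s=\sum_{j=0}^{m-4} g_j(z)\,\frac{w^j\,dw}{w^m-c} \otimes (dz \wedge dw)
\end{equation*}
with entire functions $g_j$, the sum being empty if $m<4$. Invariance under $\Lambda$ means that
\begin{equation*}
\rho(\lambda)^{j+2}g_j(z+\lambda)=g_j(z) \qquad (\lambda \in \Lambda).
\end{equation*}
Thus $|g_j|$ is doubly periodic, and $g_j$ is constant by Liouville's theorem. Since $0<j+2<m$, we have $\rho(1)^{j+2} \neq 1$, so $g_j=0$.
\end{proof}

\begin{lemma}\label{lemma:P}
$H^2(P_i,T_{P_i}(-\log C_i)(-C_i))=0$ for $i=1,2$.
\end{lemma}

\begin{proof}
Since $K_{P_i}+C_i \sim 0$, this group is dual to $H^0(\Omega_{P_i}(\log C_i))$. In the exact sequence
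\begin{equation*}
0=H^0(\Omega_{P_i}) \to H^0(\Omega_{P_i}(\log C_i)) \to H^0(\OO_{C_i}) \to H^1(\Omega_{P_i}),
\end{equation*}
the last map sends $1$ to the class of $C_i$, which is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:smoothing}]
Restriction to $Z$ gives an exact sequence
\begin{equation*}
0 \to \bigoplus_{i=1}^{2} T_{P_i}(-\log C_i)(-C_i) \to T_X(\log) \to T_Z(-\log C) \to 0.
\end{equation*}
By Lemmas~\ref{lemma:Z} and~\ref{lemma:P} we have $H^2(X,T_X(\log))=0$, and Proposition~\ref{proposition:KN} applies.
\end{proof}

\section{Surfaces with $p_g=1$, $q=0$, and $1 \le K^2 \le 7$}
\label{section:examples}

Let $Z^{\circ} \subset Z$ and $P_i^{\circ} \subset P_i$ be the complements of small open tubular neighborhoods of $C$ and $C_i$, respectively. Along the double curves the family $\mathcal{X}$ has local equation $xy=t$. By the standard description of the nearby fiber of such a family (Clemens~\cite{Clemens}), $X_t$ is homeomorphic to
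\begin{equation*}
P_1^{\circ} \cup_{M_1} Z^{\circ} \cup_{M_2} P_2^{\circ},
\end{equation*}
where $M_i$ is the normal circle bundle of $C_i$ and the gluing maps preserve the circle fibers. Put $G=\pi_1(X_t)$. Let $\mu_i \in G$ be the class of a fiber of $M_i$, oriented as a meridian of $C_i$ in $Z$. It is well defined up to conjugation.

\begin{lemma}\label{lemma:pi_1}
Let $G_0 \subset G$ be the normal subgroup generated by $\mu_1$ and $\mu_2$. Then
\begin{equation*}
G/G_0 \cong \Lambda/(\Lambda_1+\Lambda_2).
\end{equation*}
If $n \le 8$, then $G_0$ is trivial.
\end{lemma}

\begin{proof}
Killing the meridians turns $\pi_1(Z^{\circ})$, $\pi_1(M_i)$, and $\pi_1(P_i^{\circ})$ into $\pi_1(Z)=\Lambda$, $\pi_1(C_i)=\Lambda_i$, and $\pi_1(P_i)=1$, respectively. The first assertion follows from van Kampen's theorem.

If $n \le 8$, then $P_i \to \CP^2$ has an exceptional curve. This is a sphere meeting $C_i$ transversally at one point, so its part in $P_i^{\circ}$ is a disk bounded by a meridian. Hence $\mu_1=\mu_2=1$.
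\end{proof}

\subsection{Simply connected examples with $1 \le K^2 \le 7$}

Take case~(I) with $2 \le m \le 8$. Since $1 \in \Lambda_1$ and $\tau \in \Lambda_2$, we have $\Lambda_1+\Lambda_2=\Lambda$. Thus $X_t$ is simply connected by Lemma~\ref{lemma:pi_1}. By Proposition~\ref{proposition:invariants} it is minimal and of general type, with $p_g=1$, $q=0$, and $K^2=m-1$.

\subsection{An example with $K^2=2$ and $\pi_1=\ZZ/2\ZZ$}

Take case~(II). Here $n=4$, and $\Lambda_1=\Lambda_2$ has index two in $\Lambda$. Lemma~\ref{lemma:pi_1} gives $\pi_1(X_t)=H_1(X_t,\ZZ)=\ZZ/2\ZZ$. By Proposition~\ref{proposition:invariants} the surface $X_t$ is minimal and of general type, with $p_g=1$, $q=0$, and $K^2=2$.

\section{The example with $K^2=8$}
\label{section:K^2=8}

It remains to consider case~(I) with $m=9$. Now $P_1$ and $P_2$ are projective planes, so the meridians have to be killed in another way.

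\begin{theorem}
In case~\textup{(I)} with $m=9$, the surface $X_t$ is simply connected, minimal, and of general type, with $p_g=1$, $q=0$, and $K^2=8$.
\end{theorem}

\begin{proof}
By Proposition~\ref{proposition:invariants} it suffices to show that $G$ is trivial. The complement of a smooth plane cubic has fundamental group $\ZZ/3\ZZ$, generated by a meridian (Zariski~\cite{Zariski}). Hence $\pi_1(P_i^{\circ})=\ZZ/3\ZZ$, and the map $\pi_1(Z \setminus C)=\pi_1(Z^{\circ}) \to G$ is surjective. The exceptional curve over a point of $A \cap B$ meets each $C_i$ transversally at one point, so $\mu_2$ is conjugate to $\mu_1^{-1}$. Since $\Lambda_1+\Lambda_2=\Lambda$, Lemma~\ref{lemma:pi_1} shows that $G$ is normally generated by $\mu_1$.

\textit{Claim.} The group $G$ is a quotient of $\pi_1(P_2^{\circ})=\ZZ/3\ZZ$.

Let $U \subset \CC^*$ be the set of $u$ for which $B_u$ meets $A$ in nine distinct points. It has finite complement and contains $c$. By Ehresmann's theorem,
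\begin{equation*}
h : h^{-1}(U) \setminus A \longrightarrow U
\end{equation*}
is a fiber bundle, with connected fibers $B_u \setminus A$. Its part $W$ over $U \setminus \{c\}$ is a Zariski open subset of $Z \setminus C$, so $\pi_1(W) \to G$ is surjective. The fundamental group of a fiber has normal image in $\pi_1(W)$, and hence in $G$. This image contains $\mu_1$, which is represented by a small loop in $B_u$ around a point of $A$. Therefore $\pi_1(B_u \setminus A) \to G$ is surjective for every $u \in U \setminus \{c\}$.

Choose a bouquet of circles $\Gamma \subset B_c \setminus A$ which is a deformation retract. A trivialization of the bundle near $c$ moves it to a deformation retract $\Gamma_u$ of $B_u \setminus A$. The set $\Gamma$ is compact and contains none of the blown-up points. So for $u \neq c$ close to $c$, the set $\Gamma_u$ lies in the punctured tubular neighborhood of $C_2$ in $Z$, which retracts onto $M_2$. The surjection $\pi_1(\Gamma_u) \to G$ thus factors through $\pi_1(M_2)$, and hence through $\pi_1(P_2^{\circ})$. This proves the claim.

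It follows that $G$ is abelian and generated by $\mu_1$, and that $\mu_1^3=1$. The exceptional curve over the node of $A$ meets $C_1$ transversally at two points and is disjoint from $C_2$. It gives the relation $\mu_1^2=1$. Hence $G$ is trivial.
\end{proof}

Together with Section~\ref{section:examples}, this proves the theorem stated in the introduction.

\begin{remark}
The value $K^2=9$, obtained in~\cite{RU}, would correspond to $m=10$. Our construction does not reach it, since a smooth anticanonical curve on a rational surface has self-intersection at most $9$.
\end{remark}

\end{document}
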